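\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sR}{\mathsf R}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\title[Optimal decay of the entropy defect]{Optimal decay of the entropy defect for the hard-sphere Kac walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the hard-sphere Kac walk with initial data that are chaotic, but need not be entropically chaotic. We prove that the gap between the entropy per particle and the entropy of the Boltzmann solution at time $t$ is asymptotically at most the initial gap of an explicit fraction $\rho_t$ of the particles. In particular the gap contracts by the exponentially small factor $\rho_t$, and entropic chaos can be created in finite time. The number $\rho_t$ is optimal for every solution and every time.
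\end{abstract}
\maketitle

\section{Introduction}
The entropy per particle of the Kac walk is asymptotically not smaller than the entropy of the limiting solution to the homogeneous Boltzmann equation (HBE). We call their difference the \emph{entropy defect}. Entropic chaos, in the sense of \cite{CC}, means that the defect vanishes. Mischler and Mouhot \cite{MM} showed that this property propagates in time, and Erbar \cite{Er} gave a variational proof for a different class of kernels. Basile, Benedetto and Orrieri \cite[Theorem 3.1]{BBO} removed all further conditions for hard spheres: a defect which is zero initially stays zero.

Chaotic data may well have a positive defect \cite{Ei}, and these theorems do not apply to them. Other recent results concern product data \cite{FM} or data close to a product \cite{Ng}. For soft potentials without cutoff and regular solutions, Du \cite{Du} allows general correlations, and bounds the entropy relative to the tensorized solution by a time-dependent multiple of its initial value, plus a logarithmic term. At the macroscopic level, it is known that the singularities of a hard-sphere solution decay exponentially \cite{MV}.

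Here we determine exactly how much of the defect can survive up to time $t$. Take a particle with initial velocity $v$ in the gas described by the HBE. Let $p$ be the probability that it has not collided by time $t$. Let $q$ be the probability that it has collided once, and that neither outgoing particle has collided again. Let $\rho_t$ be the maximum over $v$ of $p+q/d$, where $d$ is the dimension. We prove that the defect of the whole system at time $t$ is at most the defect of $\rho_tN$ of the particles at time zero, hence at most $\rho_t$ times the initial defect. Both bounds are attained. The macroscopic datum only needs finite energy and entropy, and the propagation of entropic chaos in \cite{BBO} is the case of zero defect. Our error terms are not quantitative in $N$.

The form of $\rho_t$ has a geometric explanation. To know a velocity $v$ with great precision is to know $d$ scalar constraints. After a collision one of them remains, namely $(v'-v)\cdot(v_*'-v)=0$, and the next collision destroys it. The theorem says that no other way of storing entropy, in oscillations or in many-body correlations, lasts longer.

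In the proof each particle is observed through a noisy channel which reveals its velocity, or a random hyperplane through its velocity, or nothing. The channel evolves backward in time in such a way that the observed defect cannot increase. Several tools come from other fields. The comparison of a product channel with an erasure channel follows Samorodnitsky \cite{Sa} and Polyanskiy and Wu \cite{PW}. The decorrelation obtained by conditioning on a random number of particles is the pinning argument of \cite{Mo,RT}. Oscillations are controlled by Lions' theorem on the gain term \cite{Li}, and concentrations by Kaufman's method for projections \cite{Ka}. The extremal data are based on Shamir's secret sharing \cite{Sh}.

Section 2 defines $\rho_t$ and collects estimates on collisions. Section 3 states the results. Section 4 studies the law of one velocity given many others. The upper bound is proved in Section 5 and its optimality in Section 6.

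\section{The homogeneous Boltzmann equation}
Fix $d\ge2$ and $e>0$, and let $M$ be the centered Maxwellian with energy $\int\frac12|v|^2\de M=e$. We use freely the chain rule for the relative entropy $\Ent$, its convexity and lower semicontinuity, its monotonicity under Markov kernels, and Pinsker's inequality, which gives
\begin{equation}\label{pinsker}
\int\Big|\log\frac{\de\mu}{\de\nu}\Big|\de\mu\le \Ent(\mu|\nu)+\sqrt{2\Ent(\mu|\nu)}.
\end{equation}
Unless otherwise stated, densities on $\bb R^d$ are taken with respect to $M$. Put $\Phi(x)=x\log x$ and $H(g)=\int\Phi(g)\de M$. Let $\mc K_A$ be the set of probability densities with $H(g)\le A$. This set is uniformly integrable and has bounded second moments. On it, weak convergence of measures coincides with weak convergence in $L^1(M)$.

\subsection*{The contraction factor}
For $\omega\in S^{d-1}$ set
\[
v'=v-((v-v_*)\cdot\omega)\omega,\quad v_*'=v_*+((v-v_*)\cdot\omega)\omega,\quad B=\tfrac12|(v-v_*)\cdot\omega|,
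\]
and $\beta(v,v_*)=\int B\de\omega=c_d|v-v_*|$. The outgoing velocities are $y\pm r\sigma$, where $y=(v+v_*)/2$, $r=|v-v_*|/2$ and $\sigma\in S^{d-1}$. In this parametrization
\begin{equation}\label{sigma}
B\de\omega\quad\text{becomes}\quad c_d'\,|v-v_*|\,\Big|\sigma-\frac{v-v_*}{|v-v_*|}\Big|^{3-d}\de\sigma .
\end{equation}
The gain term of a density $g$ is the measure
\[
Q^+(g)(\psi)=\iiint B\,\psi(v')\,g(v)g(v_*)\de\omega\, M(\de v)M(\de v_*).
\]
Let $P_0=f_0M$ have zero mean, energy $e$ and $H(f_0)<\infty$. The HBE
\[
\partial_tP_t=Q^+(f_t)-\nu_tP_t,\qquad \nu_t(v)=\int\beta(v,v_*)P_t(\de v_*),
\]
has a unique energy conserving solution $P_t=f_tM$ \cite{MW}. By the entropy balance (\cite{Lu}, \cite[Proposition 3.1]{BBBH}), $t\mapsto H(f_t)$ is continuous and nonincreasing. For $s\le t$ define
\begin{align*}
p_{s,t}(v)&=\exp\Big(-\int_s^t\nu_u(v)\de u\Big),\\
q_{s,t}(v)&=\int_s^t\!\de u\;p_{s,u}(v)\iint B\,p_{u,t}(v')\,p_{u,t}(v_*')\de\omega\,P_u(\de v_*),
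\end{align*}
and
\begin{equation}\label{rho}
\varrho_t(v)=p_{0,t}(v)+\frac1d\,q_{0,t}(v),\qquad \rho_t=\sup_{v\in\bb R^d}\varrho_t(v).
\end{equation}
Since $f_t\in\mc K_{H(f_0)}$, the minimal collision frequency $\lambda_t=\min_v\nu_t(v)$ is bounded away from zero.

\begin{lemma}\label{l:rho}
The supremum in \eqref{rho} is attained, $t\mapsto\rho_t$ is continuous, and $t\mapsto\varrho_t(v)$ is strictly decreasing. With $x_t=\exp(-\int_0^t\lambda_s\de s)$,
\begin{equation}\label{rhobound}
\rho_t\le x_t+\frac1d\,x_t(1-x_t).
\end{equation}
In particular $\rho_t<1$ for $t>0$, and $\rho_t\to0$ exponentially fast.
\end{lemma}
\begin{proof}
Write $\varrho_t=(1-\frac1d)p_{0,t}+\frac1d(p_{0,t}+q_{0,t})$. Differentiation shows that the first term is strictly decreasing and the second nonincreasing. We have $p_{0,t}\le x_t$ and, integrating by parts,
\[
q_{0,t}\le\int_0^t\nu_s\,p_{0,s}\,(x_t/x_s)^2\de s\le 2x_t-x_t^2-p_{0,t}.
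\]
This proves \eqref{rhobound}. Since $\nu_t(v)\ge c_d|v|$ and $|v'|+|v_*'|\ge|v|$, we also have $\varrho_t(v)\le(1+Ct(1+|v|))\exp(-c_dt|v|)$. The other claims follow from the joint continuity of $\varrho$ and from $\varrho_t\le\varrho_0=1$.
\end{proof}

\subsection*{Estimates on collisions}
Let $\bb H=S^{d-1}\times\bb R$ be the space of oriented hyperplanes. Let $\sR(v,\cdot)$ be the law of $(n,n\cdot v)$ for $n$ uniform on $S^{d-1}$. The density of $(gM)\sR$ with respect to $M\sR$ is the Gaussian Radon transform $\mc Rg(n,z)=M(g\,|\,n\cdot v=z)$.

\begin{lemma}\label{l:comp}
If $g_k\to g$ weakly in $\mc K_A$ and $b$ is bounded, then $Q^+(g_k)\to Q^+(g)$ in total variation and $\mc R(bg_k)\to\mc R(bg)$ in $L^1(M\sR)$.
\end{lemma}
\begin{proof}
Both sequences converge weakly, so relative compactness suffices. Up to a uniformly small error in $L^1$, we may replace $g_k$ by $g_k\wedge A'$ with $A'$ large. We may likewise replace the kernel \eqref{sigma} by a product of a $C_c^\infty(0,\infty)$ function of $|v-v_*|$ and a $C_c^\infty(-1,1)$ function of the cosine of the deflection angle. For such kernels the gain operator is bounded from $L^1\times L^2$ to $H^{(d-1)/2}$ (\cite{Li}, \cite[Section 3.2]{MV}). With tightness, this gives the first claim.

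For the second, $\mc R$ is compact on $L^2(M)$. Indeed, identify the Hermite polynomials of degree $j$ with symmetric tensors. On them $\mc R^*\mc R$ is the average over $n$ of the projections on $n^{\otimes j}$, and its squared Hilbert--Schmidt norm is the average of $(n\cdot n')^{2j}$, which tends to $0$.
\end{proof}

Fix $R\ge 2$ and let $D=\{|v|\le2R\}$. Put $\Gamma_v(\de v_*,\de\omega)=B\,M(\de v_*)\de\omega$. For a measure $\mu$ on $D$ let $U^\mu_a(v)=\int|v-w|^{-a}\mu(\de w)$. Constants in the next lemma may depend on $R$.

\begin{lemma}\label{l:one}
\textup{(i)} $\int B\,[\one_D(v')+\one_D(v_*')]\de\omega\le C$ for all $v,v_*$.

\textup{(ii)} Let each of the kernels $\mathsf K_1,\mathsf K_2$ be either the identity or $\sR$. The measures
\[
\int\one_D(v')\,\mathsf K_1(v',\cdot)\de\Gamma_v,\qquad \int\one_D(v_*')\,\mathsf K_1(v_*',\cdot)\de\Gamma_v
\]
are absolutely continuous with respect to $M\mathsf K_1$, uniformly in $v\in\bb R^d$. Unless both kernels are the identity, the same holds for
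\[
\int\one_D(v')\one_D(v_*')\,\mathsf K_1(v',\cdot)\otimes\mathsf K_2(v_*',\cdot)\de\Gamma_v
\]
with respect to $M\mathsf K_1\otimes M\mathsf K_2$.

\textup{(iii)} Let $\mu$ be an absolutely continuous sub-probability on $D$, and let $\psi\ge0$ satisfy $M^{\otimes2}(\psi)\le1$. There is a function $W\ge0$ with $\mu(W)\le C$ such that, for $\mu$-a.e.\ $v$ and all $A,\delta>0$,
\[
\Gamma_v\big(v_*\in D,\ \psi(v',v_*')>A\,U_1^\mu(v)\big)\le\delta+C_\delta A^{-1/2}W(v).
\]
The constants do not depend on $\mu$ or $\psi$.
\end{lemma}
\begin{proof}
(i) Let $\alpha\in[0,\pi/2]$ be the angle between the lines spanned by $\omega$ and $v-v_*$. Then $(|v'-v|,|v'-v_*|)=|v-v_*|(\cos\alpha,\sin\alpha)$. If $v'\in D$, this point is within $3R$ of $(|v|,|v_*|)$. So $\alpha$, which has a bounded density, lies in an interval of length $C/|v-v_*|$. Exchange $v$ and $v_*$ to treat $v_*'$.

(ii) Let $0\le\varphi\le\one_D$. For fixed $\omega$, the velocity $v'$ depends on $v_*$ only through $v_*\cdot\omega$, and ranges over $v+\bb R\omega$. The velocity $v_*'$ depends only on the other components, and ranges over $v+\omega^\perp$. Moreover $B\le R+|v_*\cdot\omega|$ if $v_*'\in D$. Integrating first in $v_*$ and then in $\omega$, we find
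\[
\int\varphi(v')\de\Gamma_v\le C\int\frac{\varphi(x)\de x}{|x-v|^{d-2}},\qquad \int\varphi(v_*')\de\Gamma_v\le C\int\frac{\varphi(x)\de x}{|x-v|}.
\]
Both bounds vanish with $M(\varphi)$, uniformly in $v$. Taking $\varphi=\one_D\mathsf K_1(\cdot,E)$ gives the first claim.

In the second claim all velocities are bounded. We may therefore replace the Gaussian measures by Lebesgue measures and $B$ by $1$, and then translate $v$ to $0$. Now $v'$ and $v_*'$ are the projections of $v_*$ on $\bb R\omega$ and on $\omega^\perp$. Their directions form a uniform orthonormal pair, independent of their lengths, and the lengths have a joint density. So either vector has a density on $\bb R^d$, and given it, the other has a density on its orthogonal complement. As $d\ge2$, the projection of the latter on almost every direction has a density.

(iii) Write $U=U_1^\mu$ and define
\[
W(v)=U(v)^{-1/2}\int_D\de v_*\,|v-v_*|^{(d-1)/2}\int\de\sigma\,\psi(v',v_*')^{1/2}.
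\]
By \eqref{sigma}, on $\{v_*\in D\}$ and outside a set of $\Gamma_v$-measure $\delta$, we have $\Gamma_v\le C_\delta|v-v_*|^{(d-1)/2}\de v_*\de\sigma$. Markov's inequality gives the stated bound, and it remains to estimate $\mu(W)$.

Let $u=U^{-1/2}\mu$, and let $u_y$ be the Lebesgue density of the image of $u$ under $v\mapsto|v-y|$. The set of $y\in D$ with $\big||v-y|-|w-y|\big|\le\eta$ lies in a slab of width $C\eta/|v-w|$. Integrate in $u\otimes u$, divide by $\eta$ and let $\eta\to0$. Fatou's lemma gives
\[
\int_D\de y\int u_y(r)^2\de r\le C\iint\frac{u(\de v)u(\de w)}{|v-w|}\le C\iint\frac{\mu(\de v)\mu(\de w)}{U(v)|v-w|}\le C.
\]
Set $\bar\psi(y,r)=\int\psi(y+r\sigma,y-r\sigma)^{1/2}\de\sigma$. Changing variables from $v_*$ to $y$,
\[
\mu(W)\le C\int_D\de y\int_0^{4R}u_y(r)\,r^{(d-1)/2}\,\bar\psi(y,r)\de r.
\]
The integral of $r^{d-1}\bar\psi^2$ over this region is at most $CM^{\otimes2}(\psi)$. We conclude by Cauchy--Schwarz.
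\end{proof}

For a function of $\bs v=(v_1,v_2,\dots)$, let $\Pi_{ij}$ denote its average over the outcomes of a collision between $v_i$ and $v_j$, with $\sigma$ uniformly distributed.

\begin{lemma}\label{l:two}
Let $u$ be a probability density with respect to Lebesgue measure and $\psi(\bs v)=u(v_1)^{1/(4d)}$. Then $\Pi_{12}\Pi_{13}\psi\le C|v_1-v_2|^{-1/4}$, with $C=C(d)$.
\end{lemma}
\begin{proof}
By scaling, assume $|v_1-v_2|=1$. Let $x$ be uniform on the sphere with diameter $[v_1,v_2]$. A uniform point on the sphere with diameter $[x,v_3]$ has the form $v_3+zn$, where $z=(x-v_3)\cdot n$ and the density of $n\in S^{d-1}$ is at most $C(d)$. For fixed $n$, the density of $z$ is a translate of $c(\frac14-z^2)^{(d-3)/2}\one_{|z|<1/2}\in L^{3/2}$. Apply H\"older's inequality with exponents $3/2$, $4d$ and $a$, where $\frac1a=\frac13-\frac1{4d}$. Since $(d-1)a<4d$, the function $|z|^{-(d-1)a/(4d)}$ has bounded integrals on unit intervals. Hence
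\[
\Pi_{12}\Pi_{13}\psi\le C\int\de n\,\Big(\int_{\bb R} u(v_3+zn)|z|^{d-1}\de z\Big)^{1/(4d)}\le C,
\]
by Jensen's inequality and polar coordinates.
\end{proof}

\section{The entropy defect of the microscopic dynamics}
\subsection{The Kac walk}
Let $\Sigma^N_e$ be the set of $\bs v\in(\bb R^d)^N$ with zero momentum and energy $Ne$, and let $\alpha^N$ be its uniform probability. The Kac walk has generator
\[
\mc L_N\psi(\bs v)=\frac1N\sum_{i<j}\int\tfrac12|(v_i-v_j)\cdot\omega|\,\big[\psi(T_{ij}^\omega\bs v)-\psi(\bs v)\big]\de\omega,
\]
where $T_{ij}^\omega$ performs the collision of $v_i$ and $v_j$. It is reversible for $\alpha^N$. We write $P_t^N=F_t^N\alpha^N$ for its law and $\pi_t^N$ for its empirical measure. The entropy identity reads
\begin{equation}\label{prod}
\begin{gathered}
\Ent(P_t^N|\alpha^N)+\frac{N-1}2\int_0^t\mc D(F_s^N)\de s=\Ent(P_0^N|\alpha^N),\\
\mc D(F)=\iint B\,F\log\frac{F}{F\circ T_{12}^\omega}\de\omega\de\alpha^N\ge0 .
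\end{gathered}
\end{equation}
Symmetric laws $P^N$ are \emph{$P$-chaotic} if their marginals $P^{N,(k)}$ converge weakly to $P^{\otimes k}$ for each $k$.

\begin{assumption}\label{ass}
The laws $P_0^N=F_0^N\alpha^N$ are symmetric and $P_0$-chaotic, $P_0$ has energy $e$, and the entropy per particle is uniformly integrable:
\begin{equation}\label{ui}
\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \frac1N\int_{\{\log F_0^N>KN\}}\log F_0^N\de P_0^N=0 .
\end{equation}
\end{assumption}
Condition \eqref{ui} holds, for instance, if $\log F_0^N\le KN$ for some $K$. It implies $\Ent(P_0^N|\alpha^N)=O(N)$.

\subsection{Entropy of the marginals}
For a symmetric law $P^N$ and $k\le N-2$, put $\mc H_k=\mc H_k(P^N)=\Ent(P^{N,(k)}|M^{\otimes k})$. The increment $h_k=\mc H_k-\mc H_{k-1}$ is the mean entropy of one velocity given $k-1$ others. It is thus nonnegative and nondecreasing in $k$.

Let $z_j$ be the joint density of the total energy and momentum of $j$ independent Maxwellian velocities. It is explicit, since the momentum is Gaussian and the internal energy is an independent Gamma variable. The density of $\alpha^{N,(k)}$ with respect to $M^{\otimes k}$ is $z_{N-k}/z_N(Ne,0)$, where $z_{N-k}$ is evaluated at the energy and momentum of the remaining particles. In particular
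\begin{equation}\label{ratio}
\frac{\de\alpha^{N,(N-2)}}{\de M^{\otimes(N-2)}}=c_N|v_{N-1}-v_N|^{d-2}\exp\Big(-\frac d{4e}\big(|v_{N-1}|^2+|v_N|^2\big)\Big),
\end{equation}
with $c_N$ of order $N^{(d+1)/2}$. This is at most $Cc_N$, so that
\begin{equation}\label{super}
\mc H_1\le\frac{\mc H_k}k\le\frac{\mc H_{N-2}}{N-2}\le\frac{\Ent(P^N|\alpha^N)+C\log N}{N-2}.
\end{equation}

Under Assumption \ref{ass}, \eqref{super} shows that $P_0=f_0M$ has finite entropy. By \cite[Lemma 3.4]{BBO}, the paths $\pi^N$ are tight, and their limit points solve the HBE with energy at most $e$. As $P_0$ has energy $e$, this excludes the solutions of \cite{LuW}, and the only limit point is the solution $P_t$ of Section 2 \cite[Theorem 2.5]{BBO}. Thus $P_t^N$ is $P_t$-chaotic for every $t$. The \emph{entropy defect}, and the defect of a fraction $\theta\in(0,1)$ of the particles, are
\[
\Delta_t^N=\frac1N\Ent(P_t^N|\alpha^N)-H(f_t),\qquad \Delta_t^N(\theta)=\frac1N\mc H_{\lfloor\theta N\rfloor}(P_t^N)-\theta H(f_t).
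\]
By \eqref{super} and lower semicontinuity,
\begin{equation}\label{order}
-o(1)\le\Delta_t^N(\theta)\le\theta\,\Delta_t^N+o(1).
\end{equation}
The sequence $P_t^N$ is \emph{entropically chaotic} if $\Delta_t^N\to0$.

\subsection{Main results}
\begin{theorem}\label{t:main}
Under Assumption \ref{ass}, for every $t>0$,
\begin{equation}\label{main1}
\limsup_{N\to\infty}\big[\Delta_t^N-\Delta_0^N(\rho_t)\big]\le0 .
\end{equation}
Moreover
\begin{equation}\label{main2}
\limsup_{N\to\infty}\ \sup_{t\ge0}\big[\Delta_t^N-\rho_t\,\Delta_0^N\big]\le0 .
\end{equation}
In particular, if $\Delta_0^N(\theta)\to0$ for some $\theta\in(0,1)$, then $P_t^N$ is entropically chaotic as soon as $\rho_t\le\theta$.
\end{theorem}

\begin{theorem}\label{t:opt}
Let $P_0$ have zero mean, energy $e$ and finite entropy. For all $t>0$, $c>0$ and $\theta_0\in[0,1)$, there are initial laws satisfying Assumption \ref{ass} such that
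\[
\lim_N\Delta_0^N=c(1-\theta_0),\qquad \lim_N\Delta_t^N=c(\rho_t-\theta_0)^+,
\]
and $\limsup_N\Delta_0^N(\theta)\le c(\theta-\theta_0)^+$ for all $\theta\in(0,1)$. When $\theta_0=\rho_t$, the sequence $P_s^N$ is entropically chaotic if and only if $s\ge t$.
\end{theorem}

Hence $\rho_t$ cannot be lowered in any of the three assertions of Theorem \ref{t:main}. Given $P_0$ and $\delta=\lim\Delta_0^N$, the possible limits of $\Delta_t^N$ fill exactly the interval $[0,\rho_t\delta]$.

\begin{remark}
Entropically chaotic data with $H(f_0)<\infty$ satisfy Assumption \ref{ass}. The energy condition is part of \cite[Theorem 3.1]{BBO}. As for \eqref{ui}, the event $\{\log F_0^N\le KN\}$ has probability at least $1-C/K$, and for large $K$ conditioning on it preserves chaos. By \eqref{super}, this event contributes at least $N(1-C/K)H(f_0)-o(N)$ to the entropy. At most $CNH(f_0)/K+o(N)$ is left for its complement.
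\end{remark}

\begin{remark}
Condition \eqref{ui} cannot be weakened to $\Ent(P_0^N|\alpha^N)=O(N)$. Given $P_0$, choose another datum $\tilde P_0$ so concentrated near the origin that $\tilde\nu_0(0)<(1-\frac1d)\lambda_0$. By \eqref{rhobound}, $\tilde\rho_t>\rho_t$ for some small $t$. Mix, with weight $1/c$, the law given by Theorem \ref{t:opt} for $\tilde P_0$ and $\theta_0=0$ into a $P_0$-entropically chaotic one, and let $c\to\infty$ slowly with $N$. The mixture is $P_0$-chaotic. Since entropy is affine up to $\log2$, we get $\Delta_0^N\to1$ and $\Delta_t^N\to\tilde\rho_t$.
\end{remark}

\section{Conditional laws of one velocity}
We call a sequence $P^N=F\alpha^N$ \emph{tame} if $\log F\le KN$ for a constant $K$, and $P^N$ is symmetric and $fM$-chaotic, where $fM$ has energy $e$. The index $N$ may run along a subsequence. The Kac walk preserves tameness, with the same $K$. In this section $V=(V_1,\dots,V_N)$ has a tame law. By \eqref{ratio} and the monotonicity of $h_k$, there is $K'$ such that
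\begin{equation}\label{dom}
P^{N,(k)}\le \exp(K'N)\,M^{\otimes k},\qquad h_k\le\frac{K'N}{N-1-k},\qquad k\le N-2 .
\end{equation}

Fix $\e>0$. Consider auxiliary random variables independent of $V$, and a set $I$ of \emph{hidden} indices determined by them, with $|I|\ge\e N/2$. After relabelling, $1,2\in I$. Let $\mc G$ be generated by the auxiliary variables and by $(V_j)_{j\notin I}$. Given $\mc G$, the hidden velocities are exchangeable. Let $g$ be the conditional density of $V_1$.

A \emph{weight} is a $\mc G$-measurable random function $u\ge0$ on $\bb R^d$ such that $M(\exp u)$ is bounded by a constant independent of $N$. An example is $\log^+g$.

\begin{lemma}\label{l:cond}
The following statements hold uniformly in the choice of $\mc G$.

\textup{(i)} If $u$ is a weight and $w$ is bounded and Lipschitz on $\bb R^{2d}$, then $\bb Eu(V_1)\le C$ and
\[
\bb E\Big[u(V_1)\Big(w(V_1,V_2)-\int w(V_1,\cdot)f\de M\Big)\Big]\to0 .
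\]

\textup{(ii)} Let $u$ be a weight and $\varphi\colon\bb R^{2d}\to[0,1]$ a $\mc G$-measurable random function. Put $\bar\varphi(v)=M(\varphi(v,\cdot))$. For $\lambda\ge1$,
\[
\bb E[u(V_1)\varphi(V_1,V_2)]\le C/\lambda+\exp(\lambda)\,\bb E[u(V_1)\bar\varphi(V_1)]+o(1).
\]

\textup{(iii)} Let $\tilde g$ be the density of $V_1$ given a sub-$\sigma$-algebra of $\mc G$. If a functional $\mc A$ is bounded above and weakly upper semicontinuous on each $\mc K_A$, then $\limsup_N\bb E\mc A(\tilde g)\le\mc A(f)$.
\end{lemma}
\begin{proof}
Condition on the auxiliary variables. Let $\pi_I$ be the empirical measure of the hidden velocities. By convergence of the two-particle marginal, $\pi_I\to fM$ in probability. Let $I'$ be $I$ with two indices removed. By \eqref{dom},
\[
\bb E\exp\sum_{j\in I'}u(V_j)\le\exp(CN).
\]
Two such sets cover $I$, so $\pi_I(u)$ is bounded in $L^2$. In particular $\bb Eu(V_1)\le C$ and $\|u(V_1)\|_{L^2}\le CN$. By exchangeability, the expectation in (i) is at most $C\bb E[\pi_I(u)(\delta_N+1/N)]$ in absolute value, where $\delta_N$ is the bounded Lipschitz distance between $\pi_I$ and $fM$. This proves (i).

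For (ii), take $I'\ni1$ and put $n=|I'|-1$. Let
\[
X=\lambda\sum_{j\in I'\setminus\{1\}}\varphi(V_1,V_j)-n\exp(\lambda)\,\bar\varphi(V_1).
\]
Under $M^{\otimes(N-2)}$ the mean of $\exp X$ is at most $1$. By \eqref{dom}, $\bb P(X>(K'+1)N)\le\exp(-N)$. Hence $\bb E[u(V_1)X]\le CN+o(1)$. Divide by $\lambda n$ and use exchangeability.

Finally, $\bb EH(\tilde g)\le\bb EH(g)\le C$. Also $\tilde gM$ is a conditional expectation of $\pi_I$, so it converges to $fM$ in probability. These two facts give (iii).
\end{proof}

The next lemma shows that, when the entropy production is bounded, little entropy is lost by ignoring a small fraction of the particles, or the fast ones.

\begin{lemma}\label{l:prod}
Assume in addition that $\sup_N\mc D(F)<\infty$. Then
\begin{gather}
\limsup_{\theta\uparrow1}\ \limsup_N\frac1N\big[\Ent(P^N|\alpha^N)-\mc H_{\lfloor\theta N\rfloor}\big]\le0,\label{frag}\\
\lim_{R\to\infty}\limsup_N\ \sup_{\mc G}\ \bb E\int_{|v|>R}g\log^+g\de M=0 .\label{tail}
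\end{gather}
\end{lemma}
\begin{proof}
Let $J_{ij}=\log(F/\Pi_{ij}F)(V)$. The normalized angular density in \eqref{sigma} has finite entropy. The entropy inequality on each collision sphere thus gives $\bb E[\beta(V_1,V_2)J_{12}]\le\mc D(F)+C$. Since $\Pi_{12}$ is a conditional expectation for $\alpha^N$ and preserves $\beta$, we have $\bb E[\beta\exp(-J_{12})]\le\bb E\beta$. Therefore
\begin{equation}\label{J}
\bb E\big[|V_1-V_2|\,J_{12}^+\big]\le C,\qquad \|J_{12}^+\|_{L^2}\le CN,
\end{equation}
where the second bound follows from $\log F\le KN$ and $\bb E[1/\Pi_{12}F]\le1$.

For every positive function $\psi$,
\[
\bb E\Big[\frac{\psi}{\Pi_{ij}\psi}(V)\exp(-J_{ij})\Big]\le\int\frac\psi{\Pi_{ij}\psi}\,\Pi_{ij}F\de\alpha^N\le1 .
\]
This is a pointwise form of the entropy difference lemma of \cite{GJLL}. Let now $g$ be the density of $V_1$ given any subfamily of $V_4,\dots,V_N$. Take $\psi$ as in Lemma \ref{l:two}, with $u$ the Lebesgue density of $\frac12(1+g)M$. Apply the last display to $\psi$ with the pair $(1,3)$, and to $\Pi_{13}\psi$ with the pair $(1,2)$. Lemma \ref{l:two} yields
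\begin{equation}\label{point}
\log^+g(V_1)\le C\big(J_{12}^++J_{13}^++|V_1|^2+\log^-|V_1-V_2|+X\big),\qquad \bb EX^2\le C .
\end{equation}

At most $8eN/R^2$ particles have speed above $R/2$. So for large $R$, at least half of the pairs of indices in $I\setminus\{1\}$ have both speeds at most $R/2$. Label one hidden pair $(2,3)$. By exchangeability, \eqref{J} and \eqref{point},
\begin{align*}
\bb E\big[\log^+g(V_1);|V_1|>R\big]&\le2\,\bb E\big[\log^+g(V_1);|V_1|>R,\ |V_2|\vee|V_3|\le R/2\big]\\
&\le C/R+C\,\bb E\big[|V_1|^2;|V_1|>R\big].
\end{align*}
The variables $|V_1|^2$ are uniformly integrable because $fM$ has energy $e$. This proves \eqref{tail}.

For \eqref{frag}, let $g_j$ be the density of $V_j$ given $V_1,\dots,V_{j-1}$, and $L_j=\log^+g_j(V_j)$, for $j\le N-2$. By \eqref{dom}, $\bb E\exp\sum L_j\le2^N\exp(K'N)$, so $\|\sum L_j\|_{L^2}\le CN$. Fix $\delta>0$ and put $\eta=\bb P(|V_1-V_2|\le2\delta)$. The fraction of pairs at distance at most $2\delta$ among the last $n$ velocities is a reverse martingale in $n$, with mean $\eta$. By Doob's inequality it stays below $1/16$ for all $n\ge2$, on an event $E$ of probability at least $1-16\eta$.

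On $E$, less than a quarter of $V_{j+1},\dots,V_N$ are within $\delta$ of $V_j$. Thus at least half of the pairs of these velocities have both members farther than $\delta$ from $V_j$. As before, $\bb E[L_j;E]\le C_\delta$. Consequently
\[
\mc H_{N-2}-\mc H_k\le C_\delta(N-k)+CN\sqrt\eta .
\]
By the chain rule and \eqref{ratio},
\[
\Ent(P^N|\alpha^N)-\mc H_{N-2}\le\bb EJ_{12}+C+d\,\bb E\log^-|V_1-V_2|\le C_\delta+CN\sqrt\eta .
\]
Here we used \eqref{J}, and the entropy inequality with $\mc H_2\le C$. Since $fM$ has no atoms, $\limsup_N\eta\to0$ as $\delta\to0$, and \eqref{frag} follows.
\end{proof}

\section{Partial observations of the Kac walk}
Until the last subsection, $P_0^N$ is tame.

\subsection{Channels}
Let $\mc Y$ be the disjoint union of two points $\dagger$ and $\circ$, of $\bb R^d$ and of $\bb H$. Equip it with the measure $m=\delta_\dagger+\delta_\circ+M+M\sR$, of mass $4$. A \emph{channel} is a Markov kernel $\kappa$ from $\bb R^d$ to $\mc Y$ such that $\kappa(v,\{\dagger\})=\e$ for all $v$ and $M\kappa\le m$. We write $g\kappa$ for the $m$-density of $(gM)\kappa$, and $S(\gamma)=\int\Phi(\gamma)\de m$. Then $-\log4\le S(g\kappa)\le H(g)$.

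Given $V$ with law $P_s^N$, draw $Y_j\sim\kappa(V_j,\cdot)$ independently. We realize $Y_j$ as a function of $V_j$ and of an auxiliary variable which alone decides whether $Y_j=\dagger$. Let $\Omega$ be the event that at least two of the $Y_j$ equal $\dagger$. By \eqref{dom}, on $\Omega$ the law of $Y$ has a density $G\le\exp(K'N)$ with respect to $m^{\otimes N}$. The observed entropy and the observed defect are
\[
\mc F_s^N(\kappa)=\frac1N\bb E[\one_\Omega\log G(Y)],\qquad \mc E_s^N(\kappa)=\mc F_s^N(\kappa)-S(f_s\kappa).
\]
We have $\|\one_\Omega\log G\|_{L^2}\le CN$, and the probability of seeing fewer than $\e N/2$ symbols $\dagger$ is exponentially small.

For the erasure channel $\mathsf e_\theta(v,\cdot)=\e\delta_\dagger+\theta\delta_v+(1-\e-\theta)\delta_\circ$, the number of revealed velocities is binomial. The bound on $h_k$ in \eqref{dom} then gives
\begin{equation}\label{eras}
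\mc E_s^N(\mathsf e_\theta)=\Delta_s^N(\theta)+o(1).
\end{equation}
Two channels are compared by exchanging them one particle at a time, as in \cite{PW}. By the chain rule,
\begin{equation}\label{hybrid}
\mc F_s^N(\kappa)-\mc F_s^N(\kappa')=\frac1N\sum_{i=1}^N\bb E\big[S(\tilde g_i\kappa)-S(\tilde g_i\kappa')\big]+o(1).
\end{equation}
Here $\tilde g_i$ is the density of $V_i$ given the observations of the particles $j<i$ through $\kappa$ and of the particles $j>i$ through $\kappa'$. The expectation is conditioned on at least $\e N/2$ of these observations being $\dagger$. Thus Lemma \ref{l:cond}(iii) applies to $\tilde g_i$, uniformly in $i$.

Fix $\tau>0$, then $\e<1/5$ with $\rho_\tau+2\e<1$, and then $R\ge2$. Choose a Lipschitz function $\xi$ with $\one_{|v|\le R}\le\xi\le\one_{|v|\le\sqrt2R}$. For $s\in[0,\tau]$ set
\begin{gather*}
a_s=(1-5\e)\,\xi\,p_{s,\tau},\qquad w_s(v,v_*)=\int B\,a_s(v')a_s(v_*')\de\omega,\\
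r_s(v)=\int w_s(v,\cdot)\de P_s,\qquad b_s=\e\one_D\,p_{s,\tau}+\int_s^\tau p_{s,u}\,r_u\de u .
\end{gather*}
The function $w_s$ is Lipschitz and, by conservation of energy, vanishes outside $D^2$. So $a_s,r_s,b_s$ vanish outside $D$, and $b_s$ is bounded below on $D$. Since $r_u\le(1-4\e)\nu_u$, we have $a_s+b_s\le1-4\e$. Moreover
\begin{equation}\label{ab}
\dot a=\nu a,\qquad \dot b=\nu b-r,\qquad a_0+b_0/d\le\rho_\tau+\e .
\end{equation}
Our channel is
\begin{equation}\label{kappa}
\kappa_s(v,\cdot)=a_s(v)\,\delta_v+b_s(v)\,\sR(v,\cdot)+\big[\e m+(1-4\e-a_s(v)-b_s(v))\,\delta_\circ\big].
\end{equation}
According to the term from which it is drawn, an observation is a \emph{point}, a \emph{plane}, or \emph{blind}. The measure in square brackets is at most $m$. For a function $\psi$ on $\mc Y$ put
\[
\hat\kappa\psi(v)=a(v)\big(\psi(v)-\psi(\circ)\big)+b(v)\big(\sR\psi(v)-\psi(\circ)\big).
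\]
Then $\kappa\psi-\hat\kappa\psi$ is constant in $v$, and
\begin{equation}\label{dot}
\dot\kappa\psi=\nu\,\hat\kappa\psi-r\big(\sR\psi-\psi(\circ)\big),\qquad |\dot\kappa|\le C\kappa .
\end{equation}

\subsection{The initial and final times}
\begin{lemma}\label{l:init}
$\mc E_0^N(\kappa_0)\le\Delta_0^N(\rho_\tau+\e)+o(1)$.
\end{lemma}
\begin{proof}
Put $\theta=\rho_\tau+\e$ and $\mc A(g)=S(g\kappa_0)-\theta H(g)$. By \eqref{eras} and \eqref{hybrid}, we must show that $\bb E\mc A(\tilde g_i)\le\mc A(f_0)+o(1)$.

The density $\gamma=g\kappa_0$ equals $\e+a_0g$ on $\bb R^d$ and $\e+\mc R(b_0g)$ on $\bb H$. For $\Lambda\ge0$ let $\varphi=(\log\gamma-\Lambda)^+$ on $\bb H$. Under $M$, the coordinates of $v$ in an orthonormal frame are independent. Averaging over frames and using Jensen's inequality, we get
\[
\int\exp(d\cdot\sR\varphi)\de M\le(1+\exp(-\Lambda))^d .
\]
For $A\ge1$ let $\Psi_A(x)=\int_0^x\log^+(y/A)\de y$. Young's inequality $xz\le\Psi_A(x)+A(\exp z-1)$, valid for $x,z\ge0$, gives
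\[
\int_{\bb H}\gamma\varphi\de m=\e\, m(\varphi)+\int b_0g\,\sR\varphi\de M\le\frac1d\int b_0\Psi_A(g)\de M+CA\exp(-\Lambda).
\]
Therefore
\begin{multline*}
\mc A(g)\le\Phi(\e)+\Phi(\gamma(\circ))+\int_{\bb H}\gamma\,(\log\gamma\wedge\Lambda)\de m+CA\exp(-\Lambda)\\
-\int\Big[\theta\Phi(g)-\Phi(\e+a_0g)-\frac{b_0}d\Psi_A(g)\Big]\de M .
\end{multline*}
The bracket is a $C^1$ function of $g$ with second derivative at least $(\theta-a_0-b_0/d)/g$. This is nonnegative by \eqref{ab}. So its integral is bounded below and weakly lower semicontinuous. The other terms are bounded, and weakly continuous on sets of bounded entropy by Lemma \ref{l:comp}. Applying Lemma \ref{l:cond}(iii) to the right-hand side,
\[
\limsup_N\bb E\mc A(\tilde g_i)\le\mc A(f_0)+M(\Psi_A(f_0))+CA\exp(-\Lambda).
\]
Let $\Lambda\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{lemma}\label{l:final}
Along any subsequence on which $\mc D(F_\tau^N)$ is bounded,
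\[
\limsup_{R\to\infty}\ \limsup_N\big[\Delta_\tau^N(1-5\e)-\mc E_\tau^N(\kappa_\tau)\big]\le\e|\log\e|+2\e .
\]
\end{lemma}
\begin{proof}
Put $\theta=1-5\e$ and drop the index $\tau$. By \eqref{eras} and \eqref{hybrid}, we must bound the mean of
\[
\theta\big(H(g)-H(f)\big)-\big(S(g\kappa)-S(f\kappa)\big),\qquad g=\tilde g_i .
\]
The part of $S(g\kappa)$ coming from $\mc Y\setminus\bb R^d$ is bounded below and weakly lower semicontinuous. By Lemma \ref{l:cond}(iii) it contributes at most $o(1)$. On $\bb R^d$ we use
\[
\Phi(\e)\le\Phi(x+\e)-\Phi(x)\le\e(x+\e),\qquad \Phi(ag)=a\Phi(g)+g\Phi(a).
\]
Up to an error $\e|\log\e|+2\e+o(1)$, we are left with the mean of
\[
\int(\theta-a)\big(\Phi(g)-\Phi(f)\big)\de M\le\int_{|v|>R}(g\log^+g+1)\de M .
\]
Jensen's inequality and \eqref{tail} conclude the proof.
\end{proof}

\subsection{Monotonicity of the observed defect}
\begin{proposition}\label{p:mono}
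$\mc E_\tau^N(\kappa_\tau)\le\mc E_0^N(\kappa_0)+o(1)$.
\end{proposition}
\begin{proof}
Constants may depend on $\tau,\e,R,K$, but not on $s$ or $N$.

\smallskip\noindent\emph{Step 1. The macroscopic balance.} Let $\bar\phi_s=\log(f_s\kappa_s)\ge\log\e$, and set
\[
\mc J_s^+(\psi)=Q^+(f_s)(\hat\kappa_s\psi),\qquad \mc J_s^-(\psi)=\int r_s\big(\sR\psi-\psi(\circ)\big)\de P_s .
\]
These are signed measures of zero mass, absolutely continuous with respect to $m$, and nonnegative away from $\circ$. By the HBE and \eqref{dot}, $\partial_s(P_s\kappa_s)=\mc J_s^+-\mc J_s^-$. Since $r\le Cb$ and $S(f_s\kappa_s)\le H(f_0)$, the quantity $\mc J_s^-(\bar\phi_s)$ is bounded. The chain rule with the logarithm truncated from above, followed by monotone convergence, gives
\[
S(f_\tau\kappa_\tau)-S(f_0\kappa_0)=\int_0^\tau\big[\mc J_s^+(\bar\phi_s)-\mc J_s^-(\bar\phi_s)\big]\de s .
\]
Write $\dot{\mc F}=\frac{\de}{\de s}\mc F_s^N(\kappa_s)$. By Fatou's lemma it suffices to prove, for each $s$, that
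\begin{equation}\label{goal}
\dot{\mc F}\le C,\qquad \limsup_N\dot{\mc F}\le\mc J^+(\bar\phi)-\mc J^-(\bar\phi).
\end{equation}
From now on $s$ is fixed and omitted.

\smallskip\noindent\emph{Step 2. The microscopic balance.} On $\Omega$ we have $\e^N\le G\le\exp(K'N)$. The generator is bounded and $\bb P(\Omega)$ is constant. Hence $N\dot{\mc F}$ is the mean of $(\mc L_N\kappa^{\otimes N}+\partial_s\kappa^{\otimes N})(\one_\Omega\log G)$. By symmetry, we need only the terms acting on particles $1$ and $2$.

Let $I$ consist of $1$, $2$ and the indices $j\ge3$ with $Y_j=\dagger$. We condition on $|I|\ge\e N/2$, at an exponentially small cost. Let $\mc G$ be as in Section 4, with the auxiliary variables of the particles $j\ge3$. Let $\mc O=\sigma(Y_3,\dots,Y_N)\subset\mc G$. We use the following conditional densities:
\begin{itemize}
\item $g$ and $g_2$, of $V_1$ and $(V_1,V_2)$ given $\mc G$;
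\item $\tilde g$, of $V_1$ given $\mc O$;
\item $\gamma=\tilde g\kappa\ge\e$ and $\gamma_2\ge\e^2$, of $Y_1$ and $(Y_1,Y_2)$ given $\mc O$.
\end{itemize}
Put $\phi=\log\gamma$, $\phi_2=\log\gamma_2$ and $\chi=\log(\gamma_2/\gamma\otimes\gamma)$. Enlarge the space by a collision of $(V_1,V_2)$ and by observations $Z=(Z_1,Z_2)$ of the outgoing velocities. It then carries the measure
\[
\bb Q=\bb P\otimes B\de\omega\otimes\kappa(V_1',\de Z_1)\,\kappa(V_2',\de Z_2),
\]
whose mass is bounded. As $\log G-\phi_2$ does not depend on the first two observations,
\begin{equation}\label{micro}
\dot{\mc F}=\frac{N-1}{2N}\Big(\bb Q[\phi_2(Z)]-\bb E[\beta\,\phi_2(Y_1,Y_2)]\Big)+\bb E\big[(\dot\kappa\otimes\kappa)\phi_2(V_1,V_2)\big]+o(1),
\end{equation}
where $\beta=\beta(V_1,V_2)$.

Let $\mathrm I$ denote mutual information and $k_0=\lfloor(1-\e/2)N\rfloor$. By the chain rule, symmetry and \eqref{dom},
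\[
\sum_{k=0}^{k_0}\mathrm I(V_1;V_2\,|\,V_3,\dots,V_{k+2})=\mathrm I(V_1;V_2,\dots,V_{k_0+2})\le h_{k_0+2}\le C.
\]
By data processing, the same bound holds with each $V_j$ replaced by its observation conditioned not to be $\dagger$. The number $N-|I|$ takes each value with probability $O(N^{-1/2})$. Thus $\mathrm I(V_1;V_2|\mc G)$ and $\mathrm I(Y_1;Y_2|\mc O)$ are $O(N^{-1/2})$. By \eqref{pinsker} and Pinsker's inequality, uniformly in $s$,
\begin{equation}\label{pin}
\bb E\Big|\log\frac{g_2}{g\otimes g}(V_1,V_2)\Big|+\bb E\|g_2-g\otimes g\|_{L^1}+\bb E|\chi(Y_1,Y_2)|\to0 .
\end{equation}
Insert $\phi_2(y_1,y_2)=\phi(y_1)+\phi(y_2)+\chi(y_1,y_2)$ in \eqref{micro}. Using \eqref{dot}, \eqref{pin} and $\bb E|\phi(Y_1)|\le C$, we obtain $\frac N{N-1}\dot{\mc F}=T_1+\dots+T_5+o(1)$, where
\begin{gather*}
T_1=-\tfrac12\bb E[\beta\,\chi(Y_1,Y_2)],\qquad T_2=\bb E\big[(\nu(V_1)-\beta)\,\hat\kappa\phi(V_1)\big],\qquad T_3=\bb Q[\hat\kappa\phi(V_1')],\\
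T_4=\tfrac12\bb Q[\chi(Z)],\qquad T_5=-\bb E\big[r(V_1)\big(\sR\phi(V_1)-\phi(\circ)\big)\big].
\end{gather*}

\smallskip\noindent\emph{Step 3. Concentration after a collision.} Let $\mu=\one_D\tilde gM$, $U_a=U_a^\mu$ and $\ell=\log^+U_1$. For $a<d$ we have $M(U_a)\le C_a$, so $\log^+U_a$ is a weight. Let $\mathsf P$ be the event that $Z_1$ and $Z_2$ are both points, and $\mathsf V$ the event that they are not both blind. Say that a sequence $X$ is \emph{regular} if
\[
\lim_{\Lambda\to\infty}\limsup_N\bb Q[(X-\Lambda)^+]=0 .
\]
We claim that
\begin{equation}\label{claim}
X:=\phi_2(Z)-\one_{\mathsf P}\big(\ell(V_1)+\ell(V_2)\big)\quad\text{is regular.}
\end{equation}

Outside $\mathsf V$ the conditional law of $Z$ is at most $m^{\otimes2}$. Thus $\bb Q[\gamma_2(Z);\mathsf V^c]\le C$, and this part is regular. By Lemma \ref{l:one}(i), the restriction of $\bb Q$ to $\mathsf V$ has marginal at most $C\bb P$.

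The measure $B\de\omega\, M^{\otimes2}$ is invariant under collisions, and $(\beta M^{\otimes2})\kappa^{\otimes2}\le Cm^{\otimes2}$. Hence, for every $\mc G$-measurable random function $\psi\ge0$ on $\mc Y^2$,
\begin{equation}\label{inv}
\bb Q\big[\psi(Z)/g_2(V_1,V_2)\big]\le C\,\bb E\,m^{\otimes2}(\psi).
\end{equation}
Put $L=\log^+g$ and $L_i=L(V_i)$. Taking $\psi=\gamma_2$ and using \eqref{pin}, we find
\[
\phi_2(Z)\le L_1+L_2+X_0\quad\text{on }\mathsf V,
\]
with $X_0\ge0$ regular and $\bb Q[X_0]\le C$. In particular $\bb Q[\phi_2(Z)]\le C$. Since $\phi_2\ge2\log\e$ and $\bb E|\phi_2(Y_1,Y_2)|\le C$, formula \eqref{micro} gives the first bound in \eqref{goal}.

For $\eta>0$ let $E_i=\mathsf V\cap\{\phi_2(Z)>\Lambda+\eta L_i+\one_{\mathsf P}\ell(V_i)\}$. On $\mathsf V$,
\[
(X-\Lambda)^+\le\eta(L_1+L_2)+L_1\one_{E_1}+L_2\one_{E_2}+(X_0-\Lambda)^+ .
\]
As $\eta$ is arbitrary, by symmetry it suffices to show that $\limsup_N\bb Q[L_1;E_1]\to0$ as $\Lambda\to\infty$.

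Integrating over $\omega$ and $Z$, we write $\bb Q[L_1;E_1]=\bb E[L_1\varphi(V_1,V_2)]$, where $\varphi$ is $\mc G$-measurable and $0\le\varphi\le C$. We estimate $\bar\varphi(v)=M(\varphi(v,\cdot))$. On $E_1$ the pair $Z$ lies in $\{\phi_2>\Lambda\}$, a set of $m^{\otimes2}$-measure at most $\exp(-\Lambda)$. By Lemma \ref{l:one}(ii), the contribution of $\mathsf V\setminus\mathsf P$ is at most a deterministic number $\delta_\Lambda$ that vanishes as $\Lambda\to\infty$. On $\mathsf P$ we have $v,v_*\in D$, and we apply Lemma \ref{l:one}(iii) with $\psi=\gamma_2$. Altogether,
\[
\bar\varphi(v)\le\delta_\Lambda+\delta+C_\delta\exp\big(-\tfrac12(\Lambda+\eta L(v))\big)\,\one_D(v)W(v).
\]
The function $W$ is $\mc O$-measurable, so $\bb E[\one_DW(V_1)]=\bb E\mu(W)\le C$. Thus
\[
\bb E[L_1\bar\varphi(V_1)]\le C(\delta_\Lambda+\delta)+C_\delta\,\eta^{-1}\exp(-\Lambda/2).
\]
Apply Lemma \ref{l:cond}(ii), and let in this order $N\to\infty$, $\Lambda\to\infty$, $\delta\to0$, $\lambda\to\infty$. This proves \eqref{claim}.

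\smallskip\noindent\emph{Step 4. The terms $T_1,T_2,T_3$.} The variable $\chi(Y_1,Y_2)$ tends to $0$ in probability and $\bb E\exp(-\chi(Y_1,Y_2))\le1$. So its negative part tends to $0$ in $L^2$. Since $\beta$ is bounded in $L^2$, $\limsup T_1\le0$.

The function $\hat\kappa\phi$ vanishes outside $D$ and is bounded below. Its positive part is a weight, because $M(\exp\kappa\phi^+)\le m(1\vee\gamma)\le5$. Replacing $\beta$ by $\beta\wedge A$ and using Lemma \ref{l:cond}(i), we get $\limsup T_2\le C/A$ for every $A$. So $\limsup T_2\le0$.

Next, $T_3=\bb Q[\phi(Z_1)-\phi(\circ);Z_1\text{ not blind}]$. The event $Z_2=\dagger$ has conditional probability $\e$ given all the other variables, and on it $X=\phi(Z_1)+\log\e$. So $\phi(Z_1)$ is regular by \eqref{claim}. We may therefore replace $\phi$ by $\phi\wedge\Lambda$ in $T_3$, with an error that vanishes as $N\to\infty$ and then $\Lambda\to\infty$. After this replacement, the integral over $\omega$ is a bounded function of $(V_1,V_2)$, by Lemma \ref{l:one}(i). We can then replace $g_2$ by $g\otimes g$, by \eqref{pin}, and $Q^+(g)$ by $Q^+(f)$, by Lemmata \ref{l:comp} and \ref{l:cond}(iii).

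This leaves $\bb E\mc J^+(\log(\tilde g\kappa)\wedge\Lambda)$. The functional of $\tilde g$ appearing here is bounded and weakly upper semicontinuous. Indeed the contribution of $\circ$ is weakly continuous, and the rest is concave and strongly continuous. By Lemma \ref{l:cond}(iii), $\limsup T_3\le\mc J^+(\bar\phi)$.

\smallskip\noindent\emph{Step 5. The term $T_5$ absorbs $T_4$.} Since $\gamma_2\ge\e^2$, \eqref{pin} gives $\bb E\,m^{\otimes2}(|\chi|)\to0$. Also $\bb P(g_2(V_1,V_2)>A)\le C/\log A$, so by Cauchy--Schwarz this event has small $\bb Q$-measure for large $A$. By \eqref{inv}, $\chi(Z)\to0$ in $\bb Q$-measure. For fixed $\Lambda>0$,
\[
\chi(Z)-\one_{\mathsf P}\sum_{i=1,2}(\ell(V_i)-2\Lambda)^+\le\min\{|\chi(Z)|,\ X^++4\Lambda+C\}.
\]
The right-hand side tends to $0$ in $L^1(\bb Q)$ by \eqref{claim}. With Lemma \ref{l:cond}(i) we deduce
\begin{equation}\label{T4}
\begin{split}
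T_4&\le\bb E\big[w(V_1,V_2)(\ell(V_1)-2\Lambda)^+\big]+o(1)\\
&=\bb E\big[r(V_1)(\ell(V_1)-2\Lambda)^+\big]+o(1).
\end{split}
\end{equation}
In $T_5$ write $\phi=\phi\wedge\Lambda+(\phi-\Lambda)^+$. On $\bb H$ we have $\gamma=\e+\mc R(b\tilde g)$. By Lemmata \ref{l:comp} and \ref{l:cond}(iii), $\mc R(b\tilde g)\to\mc R(bf)$ and $\mc R(r\tilde g)\to\mc R(rf)$ in $L^1$, in probability. Therefore
\begin{equation}\label{T5}
T_5=-\mc J^-(\bar\phi\wedge\Lambda)-\bb E\big[r(V_1)\,\sR(\phi-\Lambda)^+(V_1)\big]+o(1).
\end{equation}

It remains to compare the two expectations. Let $\mu_n$ be the Lebesgue density of the image of $\mu$ under $v\mapsto n\cdot v$. Since $b$ is bounded below on $D$, we have $\mu_n(z)\le C\gamma(n,z)$. For $0<\eta<1$, the bound $|v-x|\ge|n\cdot(v-x)|$ gives
\[
\int\frac{U_{1-\eta}(v)}{\mu_n(n\cdot v)}\,\mu(\de v)\le\int_{-2R}^{2R}\de z\int\frac{\mu_n(z')\de z'}{|z-z'|^{1-\eta}}\le C_\eta .
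\]
So $X_1=\log U_{1-\eta}(v)-\phi(n,n\cdot v)$ satisfies $\mu(\exp X_1)\le C_\eta$ for each $n$. By H\"older's inequality, $\ell\le\log^+U_{1-\eta}+2\eta\log^+U_{3/2}$. Hence
\[
(\ell(v)-2\Lambda)^+\le(\phi(n,n\cdot v)-\Lambda)^++(X_1-\Lambda)^++2\eta\log^+U_{3/2}(v).
\]
Integrate against $r\mu$, average over $n$ and take expectations. Since $\log^+U_{3/2}$ is a weight, \eqref{T4} and \eqref{T5} yield
\[
\limsup_N\,(T_4+T_5)\le-\mc J^-(\bar\phi\wedge\Lambda)+C_\eta\exp(-\Lambda)+C\eta .
\]
Let $\Lambda\to\infty$ and then $\eta\to0$. Together with Step 4, this proves \eqref{goal}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $P_0^N$ is tame. Fix $t>0$ and a subsequence that realizes the upper limit in \eqref{main1}. By \eqref{prod} and Fatou's lemma, for almost every $\tau\in(0,t)$ there is a further subsequence on which $\mc D(F_\tau^N)$ is bounded. Along it, Lemma \ref{l:final}, Proposition \ref{p:mono} and Lemma \ref{l:init} give, after letting $R\to\infty$,
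\[
\limsup_N\big[\Delta_\tau^N(1-5\e)-\Delta_0^N(\rho_\tau+\e)\big]\le\e|\log\e|+2\e .
\]
By \eqref{dom}, the functions $\theta\mapsto\Delta_0^N(\theta)$ are uniformly Lipschitz on compact subsets of $(0,1)$, up to $O(1/N)$. Letting $\e\to0$ and using \eqref{frag}, we get $\limsup_N[\Delta_\tau^N-\Delta_0^N(\rho_\tau)]\le0$. By \eqref{prod},
\begin{equation}\label{monot}
\Delta_t^N\le\Delta_\tau^N+H(f_\tau)-H(f_t),\qquad \tau\le t .
\end{equation}
Letting $\tau\uparrow t$ proves \eqref{main1}.

In general, write $P_0^N=(1-\eta_N)P'+\eta_NP''$, where $P'$ and $P''$ are the laws conditioned on $\{\log F_0^N\le KN\}$ and on its complement. Let $\delta_K$ be the upper limit in \eqref{ui}. Then $\limsup\eta_N\le\delta_K/K$ and $\eta_N\Ent(P''|\alpha^N)\le N\delta_K+o(N)$. For large $K$, the sequence $P'$ is tame and $P_0$-chaotic. Let $P_t'$ be its evolution. Entropy is convex, affine up to $\log2$, and nonincreasing along the walk. Therefore
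\begin{align*}
\Ent(P_t^N|\alpha^N)&\le(1-\eta_N)\Ent(P_t'|\alpha^N)+N\delta_K+o(N),\\
\mc H_k(P_0^N)&\ge(1-\eta_N)\mc H_k(P')-\log2 .
\end{align*}
Apply the tame case to $P'$ and let $K\to\infty$ to obtain \eqref{main1}.

By \eqref{order}, $\Delta_t^N\le\rho_t\Delta_0^N+o(1)$ for each $t$. The functions $\rho_t$ and $H(f_t)$ are continuous, monotone and bounded. So $[0,\infty)$ splits into finitely many intervals on which both have small oscillation. Using \eqref{monot} from the left endpoint of each interval gives \eqref{main2}. The last assertion follows from \eqref{main1}, \eqref{order} and the monotonicity of $\mc H_k/k$.
\end{proof}

\section{Optimality}
\begin{proof}[Proof of Theorem \ref{t:opt}]
\emph{Step 1. The initial law.} By the microcanonical Sanov theorem \cite[Theorem 2.2]{BBBC}, every neighborhood $O$ of $P_0$ satisfies $\liminf\frac1N\log\alpha^N(\pi^N\in O)\ge-H(f_0)$. Condition $\alpha^N$ on $\pi^N\in O_N$, with $O_N$ shrinking slowly to $P_0$. This gives symmetric $P_0$-chaotic laws $\bar P^N$ with densities at most $\exp(NH(f_0)+o(N))$.

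Let $v_0$ maximize $\varrho_t$. Put $n=\lfloor\log N\rfloor$ and $k=\lfloor\theta_0n\rfloor$. Choose an integer $j$ such that $\mathsf q=2^{dj}$ satisfies $n\log\mathsf q=cN+o(N)$. Split the cube of side $1/N$ centered at $v_0$ into $\mathsf q$ equal cells, labelled by the field $\bb F_{\mathsf q}$. A \emph{word} is the list of values, at $n$ fixed distinct points of $\bb F_{\mathsf q}$, of a polynomial of degree less than $k$. There are $\mathsf q^k$ words. Any $k$ letters of a uniform word are independent and uniform, and they determine the word \cite{Sh}.

Draw a uniform word, and draw the $n$ \emph{tagged} velocities $v_1,\dots,v_n$ uniformly in the corresponding cells. For $i>n$ set $v_i=u+\lambda w_i$, where $(w_i)$ is an independent sample of $\bar P^{N-n}$. The parameters $u=O(n/N)$ and $\lambda=1+O(n/N)$ are fixed by the condition $\bs v\in\Sigma_e^N$. Let $P_0^N$ be the symmetrization of this law. It is $P_0$-chaotic.

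The measure $\alpha^N$ has the same representation with $(w_i)\sim\alpha^{N-n}$. By the formula preceding \eqref{ratio}, its $n$-particle marginal has Lebesgue density $\exp o(N)$ when all $n$ velocities are in our cube. Hence
\[
\log F_0^N\le N\big[H(f_0)+c(1-\theta_0)+o(1)\big].
\]
So Assumption \ref{ass} holds, and $\limsup\Delta_0^N\le c(1-\theta_0)$.

By convexity, $\mc H_{\lfloor\theta N\rfloor}(P_0^N)$ is at most the mean entropy of a random set of $\lfloor\theta N\rfloor$ particles before symmetrization. If $l$ of them are tagged, these have entropy $(l-k)^+\log\mathsf q+o(N)$, and $l/n\to\theta$ in probability. The conditional entropy of the others can only increase if we condition on all the tagged velocities. It is then at most $\theta NH(f_0)+o(N)$, by \eqref{super} for $\bar P^{N-n}$ and the bounds on $u$ and $\lambda$. Thus $\limsup\Delta_0^N(\theta)\le c(\theta-\theta_0)^+$.

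\smallskip\noindent\emph{Step 2. The surviving constraints.} Fix $s\ge0$. Follow each tagged particle until it collides, and then follow the outgoing pair until one of its members collides. At time $u\le s$, give the tag the score
\[
p_{u,s}(v)+\tfrac1dq_{u,s}(v),\qquad \tfrac1d\,p_{u,s}(v')\,p_{u,s}(v_*'),\qquad\text{or}\quad0,
\]
according to whether we are following one velocity $v$, a pair $(v',v_*')$, or nothing. This bounded function solves the backward equation of the process in which collision partners are drawn from $P_u$.

In the Kac walk the partners are drawn from $\pi_u^N$. This measure has bounded second moment and converges to $P_u$ in probability. Collisions between two followed particles have total rate $O(n^2N^{-1/2})$. Apply Dynkin's formula to one score and to the product of two scores. It shows that the final scores have mean $\varrho_s(v_0)+o(1)$ and covariances $o(1)$, uniformly in the tags. So their average tends to $\varrho_s(v_0)$ in probability. With probability tending to one, the surviving particles and pairs are also disjoint.

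Fix $\rho<\varrho_s(v_0)$. Let $E$ be the set of $(v_1,\dots,v_{N-2})$ for which there exist a word, with cell centers $x_1,\dots,x_n$, disjoint sets of tags $I_0,I_1$ with $|I_0|+|I_1|/d\ge\rho n$, and distinct particles as follows:
\begin{itemize}
\item for each $i\in I_0$, one particle with $|v-x_i|\le2^{-j}$;
\item for each $i\in I_1$, two particles with $|(v-x_i)\cdot(v_*-x_i)|\le2^{-j}$.
\end{itemize}
Every collision satisfies $(v'-v)\cdot(v_*'-v)=0$, the cells have side $2^{-j}/N$, and all speeds are $O(\sqrt N)$. Omitting two particles removes at most two tags. Therefore $P_s^{N,(N-2)}(E)\to1$.

\smallskip\noindent\emph{Step 3. The lower bound.} Let $\varphi$ be bounded and continuous, normalized so that $\mu=\exp(\varphi)M$ is a probability. Since $d\ge2$, the variable $(v-x)\cdot(v_*-x)$ has a bounded density under $\mu^{\otimes2}$, uniformly in $x$. A union bound gives
\[
\mu^{\otimes(N-2)}(E)\le\mathsf q^k\,(CN^2)^n\,\mathsf q^{-\rho n}=\exp\big(-cN(\rho-\theta_0)+o(N)\big).
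\]
By the entropy inequality for the event $E$,
\begin{align*}
\mc H_{N-2}(P_s^N)&=\Ent\big(P_s^{N,(N-2)}\big|\mu^{\otimes(N-2)}\big)+(N-2)P_s^{N,(1)}(\varphi)\\
&\ge N\big[c(\rho-\theta_0)^++P_s(\varphi)-o(1)\big].
\end{align*}
Optimizing over $\varphi$ and $\rho$, and using \eqref{super}, we conclude that
\[
\liminf_N\Delta_s^N\ge c\big(\varrho_s(v_0)-\theta_0\big)^+\qquad\text{for all }s\ge0 .
\]
For $s=0$ this matches Step 1. For $s=t$ it matches the upper bound given by Step 1 and \eqref{main1}. Finally, let $\theta_0=\rho_t$. The lower bound is positive for $s<t$ by Lemma \ref{l:rho}, while $\Delta_s^N\to0$ for $s\ge t$ by Theorem \ref{t:main}.
\end{proof}

\end{document}
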